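\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\on}{\operatorname}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Np}{\mathbf{N}\mathfrak{p}}
\newcommand{\s}{{\scriptscriptstyle \leqslant }}
\newcommand{\n}{{\scriptscriptstyle\lhd}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Zeta functions of soluble groups of finite rank]{Zeta functions of soluble groups of finite rank and the failure of meromorphic continuation}
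\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subgroup zeta function of an infinite finitely generated virtually nilpotent group continues meromorphically past its abscissa of convergence $\alpha$, and the number of subgroups of index at most $x$ is asymptotic to $cx^\alpha(\log x)^b$. We show that neither statement extends to groups of polynomial subgroup growth, or even to polycyclic groups. If $G$ is any finitely generated residually finite group of polynomial subgroup growth that is not virtually nilpotent, then both fail for $G\times\Z^d$ for all large $d$. We also give polycyclic counterexamples for normal subgroups. Using a recent result on smooth shifted primes, we compute the abscissa in several cases and find counterexamples of Hirsch length 3.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Given a finitely generated group $G$, write $a_n^\s(G)$ for the number of its subgroups of index $n$, and $a_n^\n(G)$ for the number of those that are normal. Grunewald, Segal and Smith \cite{GSS} proposed to study these numbers through the zeta functions
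\begin{align*}
\zeta_G^\s(s)=\sum_{n\geq 1}a_n^\s(G)n^{-s}\quad\quad\mbox{and}\quad\quad \zeta_G^\n(s)=\sum_{n\geq 1}a_n^\n(G)n^{-s}.
\end{align*}
For $*\in\{\leq,\lhd\}$, let $\alpha_G^*$ be the abscissa of convergence of $\zeta_G^*(s)$ and put $s_x^*(G)=\sum_{n\leq x}a_n^*(G)$. The group has {\em polynomial subgroup growth} (PSG) when $\alpha_G^\s<\infty$. By a theorem of Lubotzky, Mann and Segal \cite{LMS}, a finitely generated residually finite group has PSG if and only if it is virtually soluble of finite rank.

The analytic theory has been developed for only part of this class. If $G$ is infinite, finitely generated and virtually nilpotent, then the following holds.
\begin{enumerate}[({A}1)]
\item $\alpha_G^*$ is rational.
\item $\zeta_G^*(s)$ continues meromorphically to $\on{Re}(s)>\alpha_G^*-\delta$ for some $\delta>0$.
\item $s_x^*(G)\sim c\,x^{\alpha_G^*}(\log x)^b$ for some $c>0$ and some integer $b\geq 0$.
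\end{enumerate}
For nilpotent groups this is the theorem of du Sautoy and Grunewald \cite{dSG}; see also their survey \cite{dSG2}. The virtually nilpotent case follows from their theory of cone integrals and Sulca's decomposition of $\zeta_G^*(s)$ as a finite sum of Euler products of such integrals \cite{Su1}; see also \cite{Su3}.

\begin{remark}
Zeta functions of nilpotent groups can have natural boundaries \cite{dSW}. By (A2), these always lie strictly to the left of the abscissa of convergence.
\end{remark}

Much less is known about the other groups of PSG. The series counting subgroups of $p$-power index are rational in $p^{-s}$ \cite{dS1}, and certain subgroups of a prosoluble group are counted by an Euler product \cite{dS2}. Shalev \cite{Sh} used density theorems for primes to study the related invariant $\limsup \log a_n^\s(G)/\log n$, in particular for metabelian groups. For the Baumslag--Solitar group $\on{BS}(1,a)$, $a\geq 2$, Gelman's count \cite{Ge} gives
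\begin{equation}\label{gelman}
\zeta_{\on{BS}(1,a)}^\s(s)=\zeta(s)\zeta(s-1)\prod_{p\mid a}(1-p^{1-s}),
\end{equation}
so (A1)--(A3) hold in this example. To our knowledge, it has remained open whether the theorem of du Sautoy and Grunewald holds for all groups of PSG, or at least for all polycyclic groups.

\medskip

We show that it does not. Moreover, the virtually nilpotent groups form the largest class of residually finite groups of PSG, closed under $G\mapsto G\times\Z$, in which it holds.

\begin{theorem}\label{main}
Let $G$ be a finitely generated residually finite group of PSG. The following are equivalent.
\begin{enumerate}
\item $G$ is virtually nilpotent.
\item For infinitely many $d$, the series $\zeta_{G\times\Z^d}^\s(s)$ continues meromorphically to a neighbourhood of the point $\alpha_{G\times\Z^d}^\s$.
\item For infinitely many $d$, there are real numbers $a,b$ such that $s_x^\s(G\times\Z^d)\asymp x^a(\log x)^b$.
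\end{enumerate}
\end{theorem}

Theorem \ref{precise} is a more precise version, and Theorem \ref{normal} gives polycyclic groups for which (A2) and (A3) fail when $*=\lhd$. The only number theory used in these results is classical. We do not settle (A1) in general. We prove it for $G\times\Z^d$, with $d$ large, when $G$ has rational eigenvalues (Corollary \ref{rational}).

The method is that of partial zeta functions, with which du Sautoy, McDermott and Smith \cite{dSMS} treated virtually abelian groups and Sulca \cite{Su2} treated the virtually nilpotent groups of Hirsch length 3. One sorts the subgroups by their image modulo a nilpotent normal subgroup. Each class is then counted by an Euler product in which complements are enumerated by derivations and homomorphisms. In those papers the quotient is finite. Here it is $G$ itself, and there are infinitely many partial zeta functions. None of them has a pole near the abscissa of their sum. The singularity comes from subgroups of small index whose abelianization has torsion at very many primes. To produce such subgroups we use Erd\H{o}s's device \cite{Er} of integers $k$ divisible by $p-1$ for many primes $p$.

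\medskip

Section \ref{partial} computes and estimates the partial zeta functions of $G\times\Z^d$. Section \ref{torsion} controls the torsion in the abelianizations of the finite index subgroups of $G$. Section \ref{analysis} contains the analytic argument, and Section \ref{proofs} completes the proofs. In Section \ref{examples} we compute some abscissae exactly, and we show that (A2) and (A3) already fail for $\on{BS}(1,2)\times\Z$ and for the fundamental group of a closed 3-manifold. That section, and no other, uses the recent preprint \cite{OA}.

\medskip

{\em Notation and conventions}

\smallskip
\noindent We write $[x,y]=xyx^{-1}y^{-1}$, $H'$ for the derived subgroup of $H$, and $H^{\rm ab}=H/H'$. Sums over subgroups involve only those of finite index. A group has rank at most $\rho$ if each of its finitely generated subgroups can be generated by $\rho$ elements. An abelian group of rank at most $\rho$ that is killed by $E\geq 1$ has order at most $E^\rho$. The letter $p$ denotes a prime, $d_p(Y)=\dim_{\F_p}Y/pY$, and $\zeta_p(s)=(1-p^{-s})^{-1}$. The largest prime factor of $m$ is $P^+(m)$, with $P^+(1)=1$.

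All Dirichlet series have non-negative coefficients, so at real $s$ they take values in $[0,\infty]$. By Landau's theorem, such a series has no holomorphic continuation to a neighbourhood of its abscissa of convergence. We use without comment that $\zeta_{\Z^d}^\s(s)=\prod_{i=0}^{d-1}\zeta(s-i)$, as well as the analogous formula for submodules over a ring of integers.

\section{Partial zeta functions of $G\times\Z^d$}\label{partial}
\noindent Fix $d\geq 1$ and write $Z=\Z^d$. For a finitely generated group $H$, set
$$W_d(H,s):=\sum_{A\leq H\times Z:\ AZ=H\times Z}[H\times Z:A]^{-s}.$$
Sorting the subgroups of $G\times Z$ by their projection to $G$ gives
\begin{equation}\label{decomposition}
\zeta_{G\times\Z^d}^\s(s)=\sum_{H\leq G}[G:H]^{-s}\,W_d(H,s).
\end{equation}

\begin{proposition}\label{formula}
Let $H^{\rm ab}\cong\Z^b\oplus T$ with $T$ finite. Then
\begin{align*}
W_d(H,s)=\sum_{B\leq Z}[Z:B]^{-s}|\on{Hom}(H,Z/B)|
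=\prod_{i=0}^{d-1}\zeta(s-b-i)\sum_{U\leq T}|\on{Epi}(\Z^d,T/U)|\,[T:U]^{b-s},
\end{align*}
where $\on{Epi}$ denotes the set of epimorphisms.
\end{proposition}
\begin{proof}
The subgroups $A$ with $AZ=H\times Z$ and $A\cap Z=B$ have index $[Z:B]$. They correspond to the complements of $Z/B$ in $H\times Z/B$, that is, to the homomorphisms $H\to Z/B$. This is the first equality.

It follows that $W_d(H,s)=W_d(T,s-b)$, so we may assume that $H=T$. A subgroup $A\leq T\times Z$ that projects onto $T$ is determined by $U=A\cap T$, by its projection $B'\leq Z$, and by an epimorphism $B'\to T/U$. All such triples occur, and the index of $A$ is $[T:U][Z:B']$. Since $B'\cong\Z^d$, the second equality follows.
\end{proof}

\begin{lemma}\label{bounds}
Let $H^{\rm ab}\cong\Z^b\oplus T$ with $T$ finite, let $q\geq 1$, and put $P=\{p: d_p(T)\geq q\}$. Let $\sigma>0$ and $s=d+b+q-1+\sigma$.
\begin{enumerate}
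\item $W_d(H,s)\geq\prod_{p\in P}(1+p^{-\sigma})$.
\item If $T$ has rank at most $\rho$ and $ET$ is generated by $q$ elements, where $E\geq 1$, then
$$W_d(H,s)\leq\zeta(1+\sigma)^{d+q}E^{2\rho^2}\prod_{p\in P}(1-p^{-\sigma})^{-1}.$$
\item If $H$ is a normal subgroup of index $f$ in $H_1$, then $W_d(H_1,s)\leq f^d\,W_d(H,s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m$ be a product of distinct primes of $P$. At least $m^{d-1}$ subgroups $B$ satisfy $Z/B\cong\Z/m\Z$, and $|\on{Hom}(H,\Z/m\Z)|\geq m^{b+q}$. These subgroups contribute at least $m^{-\sigma}$, which proves (1).

For (2), put $y=q-1+\sigma>0$. Since $|\on{Epi}(\Z^d,T/U)|\leq[T:U]^d$, Proposition \ref{formula} gives $W_d(H,s)\leq\zeta(1+\sigma)^d\zeta_T^\s(y)$. Let $Y=ET$, so that $|T/Y|\leq E^\rho$. Fix $U'\leq Y$ and consider the subgroups $U\leq T$ with $U\cap Y=U'$. There are at most $E^{\rho^2}$ possibilities for the image $\bar U$ of $U$ in $T/Y$. Given $\bar U$, there are at most $|\on{Hom}(\bar U,Y/U')|\leq|\bar U|^\rho\leq E^{\rho^2}$ possibilities for $U$. As $[T:U]\geq[Y:U']$, we get $\zeta_T^\s(y)\leq E^{2\rho^2}\zeta_Y^\s(y)$. The Sylow $p$-subgroup of $Y$ is a quotient of $\Z_p^q$, and of $\Z_p^{q-1}$ if $p\notin P$. Hence $\zeta_Y^\s(y)\leq\zeta(1+\sigma)^{q-1}\prod_{p\in P}\zeta_p(\sigma)$, and (2) follows.

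Finally, the restriction map $\on{Hom}(H_1,Z/B)\to\on{Hom}(H,Z/B)$ has kernel $\on{Hom}(H_1/H,Z/B)$. This has at most $f^d$ elements because $Z/B$ is a sum of $d$ cyclic groups, which gives (3).
\end{proof}

\section{Torsion in the abelianizations of finite index subgroups}\label{torsion}
\noindent In this section $G$ is a finitely generated residually finite group of PSG, and we assume that it is not virtually nilpotent. By \cite{LMS}, $G$ is virtually soluble and has finite rank, say $\rho$. Such a group is virtually nilpotent-by-abelian, by theorems of Mal'cev and Robinson; see \cite{LR} and \cite[Chap.\ 5]{LS}. Thus there are a subgroup $G_1$ of finite index and a nilpotent $N_1\lhd G_1$ with $G_1/N_1$ free abelian.

\subsection{The invariants $r$, $q$ and $K$}
Let $r\leq\rho$ be the largest torsion-free rank of $H^{\rm ab}$ as $H$ runs over the finite index subgroups of $G$. This rank does not drop on passing to a subgroup of finite index. So it is attained by a normal subgroup $G_0\leq G_1$ of finite index in $G$, and by all finite index subgroups of $G_0$. Let $N/G_0'$ be the torsion subgroup of $G_0^{\rm ab}$. Then $N\leq N_1$ is nilpotent. We fix the notation
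$$Q=G_0/N\cong\Z^r,\quad M=N/N'\quad\mbox{and}\quad V=M\otimes\Q.$$
Since $Q$ is finitely presented, $M$ is a finitely generated module over the noetherian ring $\Z Q$. In particular, its torsion subgroup has finite exponent and is therefore finite.

The eigenvalues of the elements of $Q$ on $V$ generate a finitely generated subgroup of the multiplicative group of a number field. Let $w$ be the order of its torsion subgroup. Replacing $G_0$ by the pre-image of $Q^w$ does not change $N$, so we may assume that no eigenvalue other than 1 is a root of unity. We let $K$ be the number field generated by the eigenvalues.

Write $V=V_0\oplus V_1$, where $Q$ acts unipotently on $V_0$, and $V_1\otimes K$ is the sum of the generalized eigenspaces of the non-trivial characters of $Q$. We claim that $V_1\neq 0$. Otherwise, the centralizer $G_2$ in $G_0$ of the torsion subgroup of $M$ would have finite index, and $G_2/N'$ would be nilpotent. By P.~Hall's criterion, $G_2$ would then be nilpotent, contrary to our assumption.

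The characters occurring in $V_1\otimes K$ have kernels of infinite index, and these cannot cover $Q$. We can therefore fix $t\in Q$ such that no eigenvalue of $t$ on $V_1$ is a root of unity. Fix also a basis $t_1,\ldots,t_r$ of $Q$, and let $t_i=s_iu_i$ be the Jordan decomposition of $t_i$ on $V_1$, with $s_i$ semisimple and $u_i$ unipotent. All these operators commute. We set
$$V_2:=V_1\Big/\sum_i(u_i-1)V_1\quad\mbox{and}\quad q:=\dim V_2\geq 1.$$
If $H\leq G_0$ has finite index, then $HN/N\cong\Z^r$, and hence
$$H^{\rm ab}\cong\Z^r\oplus T_H,\quad\mbox{where } T_H:=(H\cap N)/H'\ \mbox{is finite}.$$

\subsection{Upper bounds}
We need a standard fact about nilpotent groups.
\begin{lemma}\label{nilpotent}
Let $L$ be nilpotent of class at most $j$ and rank at most $\rho$. If $B\leq L$ has index $m$, then $[L':B']\leq m^{\rho j^2}$.
\end{lemma}
\begin{proof}
As $B$ is subnormal, it contains the $m$th power of every element. Let $(\gamma_i)$ be the lower central series of $L$. Commutators of weight $i$ generate $\gamma_i/\gamma_{i+1}$ and are multilinear modulo $\gamma_{i+1}$. For $i\geq2$, the image of $B'\cap\gamma_i$ in $\gamma_i/\gamma_{i+1}$ thus contains all $m^i$th powers, and has index at most $m^{i\rho}$. The product of these indices is $[L':B']$.
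\end{proof}

\begin{proposition}\label{upper}
There is a constant $c$ such that, for every $H\leq G_0$ of finite index $n$,
\begin{enumerate}
\item $|T_H|\leq c^n$;
\item $ET_H$ is generated by $q$ elements for some positive integer $E\leq cn^c$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call a family of abelian groups, indexed by $H$, {\em tame} if it satisfies (1) and (2) for some $c$. Call it {\em small} if the orders are bounded by a polynomial in $n$. Subgroups and quotients of tame groups are tame. If $Y_1\leq Y$ and one of $Y_1$, $Y/Y_1$ is tame while the other is small, then $Y$ is tame. Indeed, $|Y/Y_1|\,Y\subseteq Y_1$, and $|Y_1|\,Y$ is a homomorphic image of $Y/Y_1$.

Let $M_1$ be the pre-image of $V_1$ in $M$, and let $I_n$ be the ideal of $\Z Q$ generated by the elements $t_i^n-1$. Consider the subrings $\mc S=\Z[s_i^{\pm1}]\subseteq\mc R=\Z[s_i^{\pm1},u_i^{\pm1}]$ of $\on{End}(V_1)$, where $i$ runs from 1 to $r$. Since the $u_i-1$ are nilpotent, $\mc R$ is finitely generated as a module over $\mc S$ and over $\Z Q$. Let $\tilde M\subseteq V_1$ be the $\mc R$-module generated by the image of $M_1$. It is also finitely generated over both $\mc S$ and $\Z Q$.

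\smallskip
{\em Step 1: $Y:=\tilde M/I_n\tilde M$ is tame.} Let $f\in\Z[X]$ be a non-zero multiple, by an integer, of the characteristic polynomial of $t$ on $V_1$. Both $f(t)$ and $t^n-1$ kill $Y$, and hence so does the resultant of $f$ and $X^n-1$. This integer is non-zero by the choice of $t$, and it is at most exponential in $n$. This proves (1) for $Y$.

The ring $\mc S$ acts semisimply on $V_1$, so $\sum_i(u_i-1)V_1$ has an $\mc S$-invariant complement $V'$, of dimension $q$. Put $M'=\tilde M\cap V'$, $\nu_i=\log u_i$ and $l=\dim V_1$. The $\nu_i$ are commuting nilpotent operators with $V_1=V'+\sum_i\nu_iV_1$. Hence the $\mc S$-module $\sum_\mu\mu M'$ spans $V_1$, where $\mu$ runs over the monomials of degree less than $l$ in the $\nu_i$. It therefore contains $D\tilde M$ for some integer $D\geq 1$ independent of $H$. Now $l!\,n\nu_i=l!\log(u_i^n)\in\Z[u_i^n]$, so that
$$E\tilde M\subseteq\Z[u_1^n,\ldots,u_r^n]M',\quad\mbox{where } E=D\,(l!\,n)^l.$$
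On the $\mc R$-module $Y$, the operator $u_i^n$ acts as $s_i^{-n}$, and $M'$ is $\mc S$-invariant. Thus $EY$ lies in the image of $M'$. This image is a finite quotient of a subgroup of $\Q^q$, so it has rank at most $q$. This proves (2) for $Y$.

\smallskip
{\em Step 2: $M_1/nI_nM_1$ is tame.} The kernel and cokernel of $M_1\to\tilde M$ are finitely generated $\Z Q$-modules and torsion groups, so some integer $D_1\geq 1$ kills both. Then $D_1^2$ kills the kernel of $M_1/I_nM_1\to Y$, and $M_1/I_nM_1$ is tame by Step 1. It remains to note that $|I_nM_1/nI_nM_1|\leq n^\rho$.

\smallskip
{\em Step 3: $M/J$ is tame, where $J=H'N'/N'$.} The indices $[N:H\cap N]$ and $[Q:HN/N]$ divide $n$. So the image of $H\cap N$ in $M$ contains $nM$, and the image of $H$ in $Q$ contains every $t_i^n$. Taking commutators gives $J\supseteq nI_nM$. By Step 2, $(J+M_1)/J$ is tame.

Next, $L=(G_0/N')/M_1$ is nilpotent, because $M/M_1$ embeds in $V_0$. Its derived subgroup has finite index in $M/M_1$, because $N/G_0'$ is finite. Lemma \ref{nilpotent}, applied to the image of $H$ in $L$, shows that $M/(J+M_1)$ is small. Hence $M/J$ is tame.

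\smallskip
{\em Step 4.} The kernel of the natural map $T_H\to M/J$ has order at most
$$[H'N':H']=[N':N'\cap H']\leq[N':(H\cap N)'].$$
It is small by Lemma \ref{nilpotent}. So $T_H$ is tame by Step 3.
\end{proof}

\subsection{Subgroups with torsion at many primes}
For $k\geq 1$, let $H_k$ be the pre-image of $Q^k$ in $G_0$. It has index $k^r$ in $G_0$.

\begin{proposition}\label{lower}
There is an integer $D\geq 1$ such that $d_p(T_{H_k})\geq q$ whenever $p\nmid D$, $p$ splits completely in $K$, and $p-1$ divides $k$.
\end{proposition}
\begin{proof}
Let $\pi:N\to V_2$ be the natural map, and let $\tilde t\in G_0$ lift $t$. Define $\delta:G_0\to V_2$ by $\delta(g)=\pi([\tilde t,g])$. The identity $[\tilde t,gh]=[\tilde t,g]\cdot g[\tilde t,h]g^{-1}$ shows that $\delta$ is a derivation. On $N$ we have $\delta=(t-1)\pi$, and $t-1$ is invertible on $V_2$. We may thus identify $V_2$ with $\Q^q$ by means of a basis contained in $\delta(N)$.

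Since $G_0$ is finitely generated, there is $D$ such that $Q$ acts through $GL_q(\Z[1/D])$ and $\delta(G_0)\subseteq\Z[1/D]^q$. Each $t_i$ acts semisimply on $V_2$. Enlarge $D$ so that the minimal polynomials of these actions are separable modulo every $p\nmid D$.

Let $p$ and $k$ be as in the statement. The minimal polynomials split into distinct linear factors modulo $p$, so $t_i^{p-1}$ acts trivially on $\F_p^q$. Hence the reduction of $\delta$ modulo $p$ is a homomorphism $H_k\to\F_p^q$. It maps $N$ onto $\F_p^q$, and $T_{H_k}=N/H_k'$.
\end{proof}

\section{Dirichlet series without a pole at the abscissa of convergence}\label{analysis}

\subsection{Integers divisible by many shifted primes}
For a number field $K$, an integer $k\geq 1$ and $\sigma\geq 0$, set
$$h_K(k,\sigma):=\sum_{\substack{p\ \textrm{splits completely in } K\\ (p-1)\mid k}}p^{-\sigma}.$$
Let $\beta(K)$ be the supremum of those $\sigma$ for which $h_K(k,\sigma)/\log 2k$ is unbounded. The following argument is essentially that of Erd\H{o}s \cite{Er}.

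\begin{lemma}\label{erdos}
\begin{enumerate}
\item Let $0<\delta<\lambda$. Suppose that, for arbitrarily large $x$, at least $x^\lambda$ primes $p\leq x$ split completely in $K$ and satisfy $P^+(p-1)\leq x^\delta$. Then $\beta(K)\geq\lambda-\delta$.
\item $0<\beta(K)\leq 1$ for every number field $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k$ be the product, over the primes $\ell\leq x^\delta$, of the largest power of $\ell$ not exceeding $x$. Then $\log k\leq x^\delta\log x$, and $p-1$ divides $k$ for each prime $p$ counted in (1). Thus $h_K(k,\sigma)\geq x^{\lambda-\sigma}$, which proves (1).

For (2), note first that $h_K(k,1)\leq\sum_{j\leq k}1/j$, so $\beta(K)\leq1$. Let $0<\eta\leq 1/2$. A prime $p\leq x$ with $P^+(p-1)>x^{1-\eta}$ has the form $j\ell+1$, with $\ell$ prime and $j<x^\eta$. By Brun's sieve \cite{HR}, for each $j$ there are $O(x/(\varphi(j)\log^2x))$ such primes, with an absolute constant. In total there are $O\big((1+\eta\log x)\,x/\log^2x\big)$. The primes that split completely in $K$ have positive density by Chebotarev's theorem. So, for $\eta$ small enough, $\gg x/\log x$ of them up to $x$ satisfy $P^+(p-1)\leq x^{1-\eta}$. By (1), $\beta(K)\geq\eta$.
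\end{proof}

\subsection{A dichotomy}
Fix a number field $F$, constants $a\geq-1$ and $c\geq 1$, and a countable set $I$. For each $i\in I$, suppose given a positive integer $n_i$, a finite set $P_i$ of maximal ideals of the ring of integers of $F$, and Dirichlet series $W_{d,i}(s)$ for $d\geq 1$. Set
$$Z_d(s):=\sum_{i\in I}n_i^{-s}W_{d,i}(s)\quad\mbox{and}\quad g_i(\sigma):=\sum_{\p\in P_i}\Np^{-\sigma}.$$
Let $S_d(x)$ be the sum of the coefficients of $Z_d(s)$ of index at most $x$. We assume the following, where $s=d+a+\sigma$.
\begin{enumerate}[(C1)]
\item $\sum_in_i^{-c}<\infty$, and $|P_i|\leq cn_i$ for all $i$.
\item For $\sigma\geq\eta>0$ and all $i$, we have $W_{d,i}(s)\leq C(d,\eta)\,n_i^c\prod_{\p\in P_i}(1-\Np^{-\sigma})^{-1}$.
\item For $\sigma>0$ and all $i$, we have $Z_d(s)\geq(cn_i)^{-s}\prod_{\p\in P_i}(1+\Np^{-\sigma})$.
\item $g_i(\sigma)/\log 2n_i$ is unbounded for some $\sigma>0$.
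\end{enumerate}
Define
$$\theta:=\inf\{\sigma>0:\ g_i(\sigma)=O(\log 2n_i)\ \mbox{for } i\in I\}.$$
At most $[F:\Q]$ maximal ideals lie above each prime, so (C1) gives $g_i(1)=O(\log 2n_i)$. Together with (C4), this shows that $0<\theta\leq 1$.

\begin{proposition}\label{dichotomy}
For all sufficiently large $d$, the following holds.
\begin{enumerate}
\item $Z_d(s)$ has abscissa of convergence $\alpha=d+a+\theta$.
\item If $g_i(\theta)=O(\log 2n_i)$, as is the case when $\theta=1$, then $Z_d(\alpha)<\infty$ and
$$S_d(x)=O\big(x^\alpha e^{-\frac{\theta}{8}\sqrt{\log x}}\big).$$
\item Otherwise, $\limsup_{\epsilon\to0^+}\epsilon\log Z_d(\alpha+\epsilon)=\infty$, and $S_d(x)$ is not $O\big(x^\alpha e^{\sqrt{\log x}}\big)$.
\end{enumerate}
In both cases, $Z_d(s)$ has no meromorphic continuation to any neighbourhood of $\alpha$.
\end{proposition}
\begin{proof}
The product in (C3) is at least $e^{g_i(\sigma)/2}$. The product in (C2) is at most $e^{C_\eta g_i(\sigma)}$, where $C_\eta=(1-2^{-\eta})^{-1}$.

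If $0<\sigma<\theta$, then the right-hand side of (C3) is unbounded in $i$, so $Z_d(s)=\infty$. If $\sigma>\theta$, choose $\sigma'\in(\theta,\sigma)$. For every $z\geq1$,
$$g_i(\sigma)\leq|\{\p:\Np\leq z\}|+z^{\sigma'-\sigma}g_i(\sigma').$$
Since $g_i(\sigma')=O(\log 2n_i)$, a large fixed $z$ gives $e^{C_\theta g_i(\sigma)}=O(n_i)$. By (C1) and (C2), $Z_d(s)<\infty$ as soon as $d+a\geq 2c+1$. This proves (1).

We next compare values of $g_i$ near $\theta$. Let $0\leq\epsilon\leq\epsilon_i:=\theta/(4\log 2n_i)$, and note that $\epsilon_i<\theta/2$. If $\Np\leq(2n_i)^{2/\theta}$, then $\Np^\epsilon\leq e^{1/2}<2$. The remaining ideals of $P_i$ contribute at most $|P_i|/(2n_i)\leq c$ to $g_i(\sigma)$ for any $\sigma\geq\theta/2$. Therefore
\begin{equation}\label{comparison}
g_i(\theta-\epsilon)\leq 2g_i(\theta)+c\quad\mbox{and}\quad g_i(\theta+\epsilon)\geq\tfrac12\,(g_i(\theta)-c).
\end{equation}

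Assume that $g_i(\theta)=O(\log 2n_i)$. By (C2) and (\ref{comparison}), there is a constant $c'$, {\em independent of $d$}, such that
$$W_{d,i}(\alpha-\epsilon)=O_d(n_i^{c'})\quad\mbox{for all } i\in I\ \mbox{and } 0\leq\epsilon\leq\epsilon_i.$$
Let $d+a\geq c+c'+1$. Taking $\epsilon=0$ shows that $Z_d(\alpha)<\infty$. Given $x\geq 3$, put $X=e^{\sqrt{\log x}}$ and $\epsilon=\theta/(4\log 2X)$. For any $s\geq0$, the contribution of $i$ to $S_d(x)$ is at most $x^sn_i^{-s}W_{d,i}(s)$. Use $s=\alpha-\epsilon$ when $n_i\leq X$, and $s=\alpha$ when $n_i>X$. This gives
$$S_d(x)=O_d\Big((x^{\alpha-\epsilon}+x^\alpha X^{-1})\sum_in_i^{-c}\Big),$$
and (2) follows because $\epsilon\log x\geq\frac{\theta}{8}\sqrt{\log x}$.

Assume now that $g_i(\theta)/\log 2n_i$ is unbounded. By (C3) and (\ref{comparison}),
$$\log Z_d(\alpha+\epsilon_i)\geq\tfrac14(g_i(\theta)-c)-(\alpha+1)\log(cn_i).$$
So $\epsilon_i\log Z_d(\alpha+\epsilon_i)$ is not bounded above. As $Z_d$ is finite and decreasing to the right of $\alpha$, the first assertion of (3) follows. If we had $S_d(x)=O(x^\alpha e^{\sqrt{\log x}})$, then partial summation would give
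$$Z_d(\alpha+\epsilon)\ll\int_0^\infty e^{\sqrt u-\epsilon u}\,du\ll\epsilon^{-1}e^{1/(2\epsilon)}\quad\quad(0<\epsilon<1),$$
a contradiction. This proves (3).

By Landau's theorem, a meromorphic continuation would have a pole at $\alpha$. But $Z_d(\alpha+\epsilon)$ is bounded in case (2), and it is not bounded by any power of $1/\epsilon$ in case (3).
\end{proof}

\section{Failure of meromorphic continuation}\label{proofs}

\subsection{Counting subgroups}
\begin{theorem}\label{precise}
Let $G$ be a finitely generated residually finite group of PSG that is not virtually nilpotent, and let $r$, $q$ and $K$ be as in Section \ref{torsion}. There is a number $\theta=\theta(G)$, with $0<\beta(K)\leq\theta\leq 1$, such that the following holds for $\Gamma=G\times\Z^d$ whenever $d$ is sufficiently large.
\begin{enumerate}
\item $\alpha:=\alpha_\Gamma^\s=d+r+q-1+\theta$.
\item $\zeta_\Gamma^\s(s)$ has no meromorphic continuation to any neighbourhood of $\alpha$.
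\item Either $s_x^\s(\Gamma)=O\big(x^\alpha e^{-\frac{\theta}{8}\sqrt{\log x}}\big)$, or $s_x^\s(\Gamma)>x^\alpha e^{\sqrt{\log x}}$ for arbitrarily large $x$. The first alternative holds if $\theta=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We apply Proposition \ref{dichotomy} with $F=\Q$ and $a=r+q-1$. Let $I$ be the set of finite index subgroups of $G$. For $H\in I$, write $H_0=H\cap G_0$ and set
$$n_H=[G:H],\quad P_H=\{p:d_p(T_{H_0})\geq q\}\quad\mbox{and}\quad W_{d,H}(s)=W_d(H,s).$$
By (\ref{decomposition}), $Z_d(s)=\zeta_\Gamma^\s(s)$. Put $f=[G:G_0]$. Then $H_0$ is normal of index at most $f$ in $H$, and $[G_0:H_0]\leq n_H$. We check the hypotheses for a large constant $c$ that depends only on $G$.

The sum in (C1) converges because $G$ has PSG. Since $q\geq 1$, every prime of $P_H$ divides $|T_{H_0}|$, so the bound on $|P_H|$ follows from Proposition \ref{upper}(1). Condition (C2) follows from Proposition \ref{upper}(2) and Lemma \ref{bounds}(2),(3). For (C3), keep only the term of $H_0$ in (\ref{decomposition}), and use Lemma \ref{bounds}(1) and $[G:H_0]\leq fn_H$.

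Finally, $n_{H_k}=fk^r$, and Proposition \ref{lower} gives $g_{H_k}(\sigma)\geq h_K(k,\sigma)-O(1)$. Thus $g_H(\sigma)/\log 2n_H$ is unbounded for $0<\sigma<\beta(K)$. By Lemma \ref{erdos}, (C4) holds and $\theta\geq\beta(K)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ is virtually nilpotent, then so is $G\times\Z^d$, and (2) and (3) follow from (A2) and (A3). Suppose that $G$ is not virtually nilpotent and that $d$ is large. By Theorem \ref{precise}(2), there is no continuation. A relation $s_x^\s(G\times\Z^d)\asymp x^a(\log x)^b$ would force $a=\alpha_{G\times\Z^d}^\s$, and it would then contradict both alternatives of Theorem \ref{precise}(3).
\end{proof}

\subsection{Counting normal subgroups}
Let $\phi=(1+\sqrt5)/2$, and let $\mc O=\Z[\phi]$, the ring of integers of $F=\Q(\sqrt5)$. Consider the polycyclic group $\Delta_d=\mc O^d\rtimes\langle t\rangle$, where $t$ acts as multiplication by $\phi$.

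\begin{theorem}\label{normal}
For all sufficiently large $d$, the series $\zeta_{\Delta_d}^\n(s)$ has no meromorphic continuation to any neighbourhood of its abscissa of convergence, and there are no real $a,b$ with $s_x^\n(\Delta_d)\asymp x^a(\log x)^b$.
\end{theorem}
\begin{proof}
Write $M=\mc O^d$. A normal subgroup of finite index has the form $\langle B,vt^k\rangle$, where $k\geq 1$, $B\leq M$ is an $\mc O$-submodule of finite index, and $v\in M$. Normality means that $vt^k$ is central modulo $B$, that is, $(\phi^k-1)M\subseteq B$ and $(\phi-1)v\in B$. Since $\phi-1$ is a unit, the last condition says that $v\in B$. Hence
$$\zeta_{\Delta_d}^\n(s)=\sum_{k\geq1}k^{-s}W_{d,k}(s),\quad\mbox{where } W_{d,k}(s)=\sum_{(\phi^k-1)M\subseteq B}[M:B]^{-s}$$
and $B$ runs over submodules. We apply Proposition \ref{dichotomy} with $a=-1$, with $n_k=k$, and with $P_k$ the set of maximal ideals dividing $\phi^k-1$. The norm of $\phi^k-1$ is non-zero and at most exponential in $k$, so (C1) holds.

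The series $W_{d,k}(s)$ is an Euler product over $P_k$. At $s=d-1+\sigma$, its factor at $\p$ is at most $\prod_{j=0}^{d-1}(1-\Np^{-\sigma-j})^{-1}$. It is at least $1+\Np^{-\sigma}$, since $M/\p M$ has at least $\Np^{d-1}$ hyperplanes. This gives (C2), with $C(d,\eta)=\zeta_F(1+\eta)^d$, and (C3). If $p$ splits in $F$ and $p-1$ divides $k$, then the ideals above $p$ lie in $P_k$. So $g_k(\sigma)\geq h_F(k,\sigma)$, and (C4) follows from Lemma \ref{erdos}. We conclude as in the proof of Theorem \ref{main}.
\end{proof}

\section{Computing the abscissa of convergence}\label{examples}
\noindent The arguments above give neither the value of $\theta$ nor an effective bound on $d$. To obtain exact values and explicit examples we use the following result. It comes from a preprint, and Corollary \ref{rational} and Propositions \ref{BS} and \ref{sol}(2) depend on it.

\begin{theorem}[{\cite[Theorem 1.2]{OA}}]\label{smooth}
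For every fixed $0<\delta<1/4$, the number of primes $p$ with $2x<p\leq 5x$ and $P^+(p-1)\leq x^\delta$ is at least $x^{1-o(1)}$ as $x\to\infty$.
\end{theorem}

By Lemma \ref{erdos}, it implies that $\beta(\Q)=1$.

\subsection{Groups with rational eigenvalues}
Theorem \ref{precise} now gives the following.

\begin{corollary}\label{rational}
In the setting of Theorem \ref{precise}, assume that $K=\Q$. For all large $d$, the group $\Gamma=G\times\Z^d$ satisfies
$$\alpha_\Gamma^\s=d+r+q\quad\mbox{and}\quad s_x^\s(\Gamma)=O\big(x^{d+r+q}e^{-\frac18\sqrt{\log x}}\big).$$
\end{corollary}

\subsection{Baumslag--Solitar groups}
Let $a\geq 2$ and $G=\on{BS}(1,a)=\Z[1/a]\rtimes\langle t\rangle$, where $t$ acts as multiplication by $a$. Its finite index subgroups are the groups $\langle m\Z[1/a],vt^k\rangle$, with $k\geq 1$, $m$ coprime to $a$, and $v$ taken modulo $m$. Such a subgroup has index $mk$ and abelianization $\Z\oplus\Z/(a^k-1)\Z$. Let $J_d(m)=|\on{Epi}(\Z^d,\Z/m\Z)|\leq m^d$. By (\ref{decomposition}) and Proposition \ref{formula},
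\begin{equation}\label{BSformula}
\zeta_{G\times\Z^d}^\s(s)=\zeta(s-1)\prod_{p\mid a}(1-p^{1-s})\prod_{i=1}^d\zeta(s-i)\sum_{k\geq 1}k^{-s}\sum_{m\mid a^k-1}J_d(m)m^{1-s}.
\end{equation}
For $d=0$ this reduces to (\ref{gelman}).

\begin{proposition}\label{BS}
For all $a\geq 2$ and $d\geq 1$, the subgroup zeta function of $\on{BS}(1,a)\times\Z^d$ has abscissa of convergence $d+2$ and converges at $s=d+2$. Hence it satisfies neither (A2) nor (A3).
\end{proposition}
\begin{proof}
At $s=d+2$, the inner sum in (\ref{BSformula}) is at most $1+k\log a$, so the series converges. Let $s=d+1+\sigma$ with $0<\sigma<1$. Apply Lemma \ref{bounds}(1), with $b=q=1$, to the subgroup $\langle\Z[1/a],t^k\rangle$. It shows that the series is $\gg k^{-s}e^{h_\Q(k,\sigma)/2}$ for every $k$. This is unbounded because $\beta(\Q)=1$. Convergence at the abscissa excludes (A2) by Landau's theorem, and (A3) by partial summation.
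\end{proof}

\subsection{Fundamental groups of Sol-manifolds}
Let $\gamma\in SL_2(\Z)$ have trace $\tau$ with $|\tau|>2$, and let $K=\Q(\sqrt{\tau^2-4})$. The group $G_\gamma=\Z^2\rtimes_\gamma\Z$ is the fundamental group of a torus bundle over the circle with Sol geometry. A subgroup $B\leq\Z^2$ of finite index with $\gamma^kB=B$ is the intersection with $\Z^2$ of exactly $[\Z^2:B]$ subgroups that project onto $k\Z$. Thus
\begin{equation}\label{solformula}
\zeta_{G_\gamma}^\s(s)=\sum_{k\geq 1}k^{-s}\sum_{\gamma^kB=B}[\Z^2:B]^{1-s}.
\end{equation}

\begin{proposition}\label{sol}
\begin{enumerate}
\item $\zeta_{G_\gamma}^\s(3)<\infty$, and $2+\beta(K)\leq\alpha_{G_\gamma}^\s\leq 3$.
\item For at least one $\tau\in\{4,6,10\}$, every $\gamma$ of trace $\tau$ has $\alpha_{G_\gamma}^\s=3$. For these groups $\zeta_{G_\gamma}^\s(s)$ satisfies neither (A2) nor (A3).
\end{enumerate}
\end{proposition}
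\begin{proof}
The inner sum in (\ref{solformula}) is an Euler product. Put $D_k=\on{tr}(\gamma^k)^2-4\neq 0$. If $p\nmid D_k$, then $\Z_p[\gamma^k]$ is either $\Z_p\times\Z_p$ or the unramified quadratic extension of $\Z_p$, and $\Z_p^2$ is free of rank one over it. The factor at $p$ is then at most $\zeta_p(2)^2$ at $s=3$. For the other primes it is at most $\zeta_p(2)\zeta_p(1)$. Since $\prod_{p\mid D_k}\zeta_p(1)\leq 1+\log_2D_k=O(k)$, the series converges at $s=3$.

Suppose that $p\nmid D_1$ splits in $K$ and that $p-1$ divides $k$. Then $\gamma^k\equiv1\pmod p$, and all $p+1$ subgroups of index $p$ in $\Z^2$ are invariant under $\gamma^k$. At $s=2+\sigma$, with $\sigma>0$, the series is therefore $\gg k^{-s}e^{h_K(k,\sigma)/2}$ for every $k$. It diverges if $\sigma<\beta(K)$, which proves (1).

The traces $4$, $6$ and $10$ give the fields $K_1=\Q(\sqrt3)$, $K_2=\Q(\sqrt2)$ and $K_3=\Q(\sqrt6)$. Every prime $p>3$ splits in at least one of them, so $h_\Q(k,\sigma)\leq 2+\sum_jh_{K_j}(k,\sigma)$. Hence $\max_j\beta(K_j)\geq\beta(\Q)=1$, and (2) follows from (1) as in Proposition \ref{BS}.
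\end{proof}

Polycyclic groups of Hirsch length at most 2 are virtually abelian, so these polycyclic counterexamples have the least possible Hirsch length. By contrast, the zeta functions of the closed flat and Nil 3-manifolds are meromorphic on the whole plane \cite{dSMS,Su2}.

\subsection{Remark on the remaining questions}
By Theorem \ref{precise}, for large $d$ the group $G\times\Z^d$ satisfies (A1) for subgroups if and only if $\theta(G)$ is rational. A positive answer to the next question would give $\theta(G)=1$ for every $G$, and $\alpha_{G_\gamma}^\s=3$ for every $\gamma$.

\begin{question}
Is $\beta(K)=1$ for every number field $K$?
\end{question}

Our arguments exhibit only the real singularity, so we also ask:

\begin{question}
In Theorem \ref{precise}, is the line $\on{Re}(s)=\alpha$ a natural boundary for $\zeta_\Gamma^\s(s)$?
\end{question}

\end{document}
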